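# Corner singularities of the length-preserving curvature flow for plane curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a simple closed curve moving by the length-preserving curvature flow can form corners in finite time without ever touching itself. For every rotation number $n\ge1$ we determine the profile of all singularities at which the curvature stays bounded from above. They are of type II and split into finitely many V-shaped travelling fronts, whose turning angles $2\alpha_j$ satisfy $\sum_j(\tan\alpha_j-\alpha_j)=\pi n$. This law yields a criterion, with the optimal constant, for a simple curve to converge to a circle. In particular, the circle is stable in $C^{1,1/3}$, while it is a limit of blow-up data in $C^{1,\gamma}$ for every $\gamma<1/3$. For these data, and for an open set of simple curves, we find the exact blow-up rate, which contains a $\log\log$ factor.

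MSC2020 Mathematics Subject Classification: 53E10, 35K93, 35B44, 53A04

## 1 Introduction

Let $f(\cdot,t)$ be a family of smooth closed plane curves with arc-length parameter $s$ and length $L$. We write $\tau=\partial_sf$ for the unit tangent, $\nu$ for its counter-clockwise rotation by $\pi/2$, and $\kappa=\partial_s\tau\cdot\nu$ for the curvature. The rotation number $n=\frac1{2\pi}\int_0^L\kappa\,ds$ is assumed positive. The length-preserving flow is
$$
\partial_tf=(\kappa-h)\nu,\qquad h=\frac{W}{2\pi n},\qquad W=\int_0^L\kappa^2\,ds, \tag{LP}
$$
and $T$ denotes its maximal existence time.

Strictly convex curves converge to circles under (LP), by Pihan [16] and Ma–Zhu [11]. Locally convex curves with $n\ge2$ may blow up [17, 18]. Nagasawa and Nakamura [13] treated general curves of positive signed area. They proved that global solutions converge exponentially to $n$-fold circles, and gave a blow-up criterion which applies when $n\ge2$. For blow-up solutions they obtained $W\ge c(T-t)^{-1/2}$, and also $\min\kappa\le-c(T-t)^{-1/3}$ when $\kappa$ is bounded from above. These results leave open which simple curves give global solutions, what a singularity looks like, and how fast it forms.

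The work closest to the first question is that of Dittberner [6], on simple curves such that
$$
\int_\Gamma\kappa\,ds\ge-\pi\quad\text{for every arc }\Gamma. \tag{1.1}
$$
She proved that they remain simple under (LP) and under Gage's area-preserving flow [7], and that the latter takes them to circles. This covers all star-shaped curves [8]. Her proof of global existence needs a bounded non-local term, so it does not apply to (LP). We shall see that the conclusion is false for (LP). The singularity involves no self-intersection, unlike the one observed numerically by Mayer [12] for the area-preserving flow.

The relevant function is
$$
F(\alpha)=\tan\alpha-\alpha\quad(0\le\alpha<\tfrac\pi2),\qquad F(\alpha)=\infty\quad(\alpha\ge\tfrac\pi2).
$$
Our first main result, Theorem 3.1, concerns every blow-up solution with $\kappa$ bounded from above, and this includes every blow-up solution starting from a simple curve with (1.1). After dilation by $h$, the curve splits into the V-shaped fronts of Ninomiya and Taniguchi [14], and their turning angles $2\alpha_j$ obey
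$$
\sum_jF(\alpha_j)=\pi n .
$$
The non-local term therefore survives in the limit. By contrast, the type II profiles known for the curve shortening flow [3] and for area-preserving flows [19] are translating solutions of the unforced equation.

Our second main result, Theorem 3.2, gives the exact rate for $m$ congruent corners under a non-degeneracy condition:
$$
\min\kappa\sim-\tan\frac\alpha2\,\sqrt{\frac{\log\log\frac1{T-t}}{T-t}},\qquad F(\alpha)=\frac{\pi n}m .
$$
A law of this form, with coefficient $1$, was found by Angenent and Velázquez [4] for symmetric cusps of the curve shortening flow.

For a simple curve we introduce the scale-invariant quantity
$$
\Phi(f)=\sup\sum_jF(\alpha_j),
$$
where the supremum runs over finite families of non-overlapping arcs $\Gamma_j$ with $\int_{\Gamma_j}\kappa\,ds=-2\alpha_j<0$. Our third main result, Theorems 4.1 and 4.2, says that $\Phi\le\pi$ implies convergence to a circle and that the constant $\pi$ is optimal. Since $F(\alpha)\sim\alpha^3/3$ for small $\alpha$, the critical regularity for the stability of the circle turns out to be $C^{1,1/3}$; see Theorem 4.3. For instance, the polar graph $r=1+5m^{-4/3}\cos mx$ blows up for every large integer $m$.

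Basic estimates are collected in § 2. Profiles and rates are studied in § 3, and the threshold for global existence in § 4.

**Remark 1.1.** We do not treat singularities with $\sup\kappa=\infty$, such as those of locally convex curves. In Theorem 3.1 the individual angles are allowed to depend on the sequence of times. Their uniqueness is proved only under assumption (A) of § 3.3, and the exact rate under (A) and (B).

## 2 Preliminaries

### 2.1 Estimates for flows

Put $k=-\kappa$ and $\tau=(\cos\theta,-\sin\theta)$. Then $\theta_s=k$, $\tau_\theta=-\nu$, $\nu_\theta=\tau$, and $\theta(s+L)=\theta(s)-2\pi n$. Let $\Box=\partial_t-\partial_s^2$, with $\partial_t$ taken along normal trajectories, and let $G=k(k+h)$. The usual evolution equations read
$$
\partial_t\,ds=-G\,ds,\qquad\Box\theta=0,\qquad\Box k=kG,\qquad W'=\int_0^L(-2k_s^2+k^2G)\,ds. \tag{2.1}
$$
The length is constant, and $h\ge2\pi n/L$. The integral $\int|k|\,ds$ is non-increasing, because $\partial_t(|k|\,ds)\le|k|_{ss}\,ds$ weakly.

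Both $k$ and $k_s$ solve linear homogeneous parabolic equations. We use Sturm's theorem in the form of [2]. Consider a non-trivial solution on a circle, or on a moving interval at whose ends it does not vanish. Its number of zeros is finite for $t>0$, is non-increasing, and drops whenever a multiple zero occurs.

Let $T<\infty$. Then $h\ge c(T-t)^{-1/2}$ by [13, Theorem 3.2], which rests on $W'\le CW^3$ and for (LP) needs no condition on the area. The signed area satisfies $A'=hL-2\pi n$ and $A\le L^2/4\pi$, so $h$ is integrable. Thus
$$
h\ge\frac c{\sqrt{T-t}},\qquad\rho(t):=\int_t^Th\,dt'<\infty,\qquad\mu(t):=\frac{\rho(t)}{2\sqrt{T-t}}\ge c. \tag{2.2}
$$
Unless stated otherwise, the positive constants $c$ and $C$ may depend on the solution, but not on $t$.

**Lemma 2.1.** *Measure $s$ from a fixed normal trajectory. In the variables $(s,t)$ we have $\theta_t=\theta_{ss}+b\theta_s$ with $|b|\le Ch$. For $t_1<t_2$,*
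$$
\|\theta(t_2)-\theta(t_1)\|_{L^1(0,L)}+\|f(t_2)-f(t_1)\|_{L^\infty}\le C\Big(\sqrt{t_2-t_1}+\int_{t_1}^{t_2}h\,dt\Big).
$$
*Here $C$ depends only on a bound for the initial value of $\int|k|\,ds$.*

*Proof.* By (2.1), $b=\int_0^sG\,ds$, which is periodic and satisfies $|b|\le W+h\int|k|\,ds$. Likewise $f_t=f_{ss}-h\nu+b\tau$. Apply Duhamel's formula, using $\|\theta_s\|_{L^1}\le C$ and $|f_s|=1$. ∎

### 2.2 Concave arcs

Consider a time interval on which all zeros of $k$ are simple. If $T<\infty$, Sturm's theorem provides such an interval $[t_0,T)$. The components of $\{k>0\}$ are called *concave arcs*, and those of $\{k<0\}$ *convex arcs*.

Each arc is parametrized by $\theta$ on an open interval $I(t)$. At an end point, $\theta$ changes at the rate $k_s$. Hence $I(t)$ shrinks strictly at both ends. In the variables $(\theta,t)$,
$$
k_t=k^2(k_{\theta\theta}+k+h). \tag{2.3}
$$
Intervals belonging to different arcs are always regarded as disjoint.

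For an interval $J$ with centre $\theta_J$ and length $2\beta<\pi$, set
$$
\varphi_J(\theta)=\frac{\cos(\theta-\theta_J)}{\cos\beta}-1\ \text{ on }J,\qquad\varphi_J=0\ \text{ elsewhere}.
$$
Then $\varphi_J''+\varphi_J+1=0$ in $J$, and $\int\varphi_J\,d\theta=2F(\beta)$. The complete curve with $k=\varphi_J$ moves by translation under the normal speed $k+1$. It is the V-shaped front with turning angle $2\beta$. For a compact $J\subset I(t)$ on a concave arc, define
$$
\Lambda_J(t)=\int_J\frac{\varphi_J}k\,d\theta\ge0 .
$$

**Lemma 2.2.** *We have*
$$
\Lambda_J'=\int_Jk\,d\theta-2F(\beta)h-\tan\beta\,\{k(\theta_J-\beta)+k(\theta_J+\beta)\}. \tag{2.4}
$$
*If $T<\infty$, and finitely many disjoint intervals $J$ of lengths $2\beta_J<\pi$ remain in concave arcs up to time $T$, then*
$$
\sum_J\Lambda_J(t)\ge2\rho(t)\Big(\sum_JF(\beta_J)-\pi n\Big). \tag{2.5}
$$

*Proof.* Multiply $(1/k)_t=-(k_{\theta\theta}+k+h)$ by $\varphi_J$ and integrate by parts to get (2.4). For (2.5), use $\sum_J\int_Jk\,d\theta\le W=2\pi nh$ and integrate over $(t,T)$. ∎

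### 2.3 An upper bound for the curvature

**Proposition 2.1.** *Suppose that $f(0)$ is simple and satisfies (1.1), and that $T<\infty$. Then $\kappa$ is bounded from above.*

*Proof.* Dittberner's distance comparison principle [6, Theorem 5.3 of the arXiv version] applies to such initial curves whenever $0\le h\le W/2\pi+2\pi/L$. It gives
$$
|f(s,t)-f(s',t)|\ge c|s-s'|\qquad(|s-s'|\le L/2,\ 0\le t<T). \tag{2.6}
$$
Since $T<\infty$, the curve is never strictly convex [11]. Suppose that $\kappa$ is unbounded on one of the finitely many convex arcs, with $I(t)=(i_-(t),i_+(t))$. We use a two-point version of the gradient estimate in [1, 17].

Given a small $\delta>0$, choose $t_1$ after which $i_\pm$ vary by at most $\delta$. Choose $t_2>t_1$ such that the maximum $K$ of $\kappa$ on this arc during $[t_1,t_2]$ is attained at a point $(\theta_*,t_2)$, and such that $K\ge1/\delta$ and $\kappa(\cdot,t_1)\le K\sin\delta$. For $K'>K$, the function $\psi=\arcsin(\kappa/K')$ satisfies
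$$
\psi_t=\kappa^2\{\psi_{\theta\theta}+(1-\psi_\theta^2)\tan\psi\}-hK'\frac{\sin^2\psi}{\cos\psi}.
$$
At an interior maximum of $\psi\mp\theta$ we have $\psi_t<0$. Hence $\psi\le\delta+\operatorname{dist}(\theta,\partial I(t_1))$, and so
$$
\psi\le2\delta+\operatorname{dist}(\theta,\partial I(t)).
$$

Next suppose that $\psi(\theta_2,t)-\psi(\theta_1,t)-|\theta_2-\theta_1|$ has a maximum greater than $2\delta$. There $t>t_1$, and $\theta_1\ne\theta_2$ are interior points. We have $\psi_\theta^2=1$ at both points, $\psi_{\theta\theta}(\theta_2)\le0\le\psi_{\theta\theta}(\theta_1)$, and $\psi(\theta_2)>\psi(\theta_1)$. The time derivative is then negative, which is impossible.

Letting $K'\downarrow K$, we obtain at time $t_2$
$$
\kappa\le K\{2\delta+\operatorname{dist}(\theta,\partial I)\},\qquad\kappa\ge K\cos(|\theta-\theta_*|+2\delta)\ \text{ for }|\theta-\theta_*|\le\tfrac\pi2-2\delta .
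$$
Dilate the arc by $K$ about the point $\theta_*$. By the first inequality, it has length at least $\log(1/2\delta)$ on each side of that point. As $\delta\to0$, a subsequence converges in $C^1_{\rm loc}$ to a unit-speed curve $\gamma:\mathbb R\to\mathbb R^2$ with monotone tangent angle. By the second inequality, $\gamma$ turns by at least $\pi$.

By (2.6), $|\gamma(s)-\gamma(s')|\ge c|s-s'|$. Thus $\gamma$ is properly embedded and locally convex, so it bounds a convex set and turns by exactly $\pi$. But then $|\gamma(s)-\gamma(-s)|=o(s)$ as $s\to\infty$, a contradiction. ∎

## 3 Blow-up solutions

Throughout this section $n\ge1$ is arbitrary, $T<\infty$, and $\kappa\le M-1$ for a constant $M\ge1$. We put $u=k+M\ge1$ and consider only times close to $T$.

### 3.1 A Harnack inequality

The next estimate is modelled on those of Li–Yau [10] and Hamilton [9]. The curvature changes sign here, and the resulting errors are absorbed by a term of order $h^{3/2}$. This is smaller than the natural scale $h^2$.

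**Lemma 3.1.** *We have*
$$
ch\le\max k\le Ch,\qquad|k_s|\le Chu,\qquad h'\ge-Ch^{5/2}.
$$
*Where $k\ge1$, we also have*
$$
|k_\theta|\le Ch,\qquad k^2(k_{\theta\theta}+k+h)\ge-Ch^{5/2}. \tag{3.1}
$$

*Proof.* Set
$$
v=\log u,\qquad P=\frac{kG}u,\qquad Y=v_{ss}+P,\qquad H=Kh^{3/2},\qquad V=\max\{h,\max u\},
$$
with $K\ge1$. We show that $Y>-H$ on $[t_1,T)$ for suitable $t_1$ and $K$. Until this is done, constants depend only on $M$, $L$ and $n$. By (2.2) we may assume $h\ge2M$. Since $|k|\le Mu$, we have $|G|/u+k^2/u\le CV$ and $0\le P\le CV^2$.

Consider a time at which $Y\ge-H$ on the whole curve. Then $v_{ss}\ge-C(V^2+H)$, so $u\ge\frac12\max u$ on an arc of length $c(V^2+H)^{-1/2}$. Also $\int u^2ds\le W+M^2L\le Ch$. Hence $(\max u)^2\le Ch(V+\sqrt H)$, and
$$
V\le CK^{1/4}h. \tag{3.2}
$$
Integrating $u^2Y\ge-Hu^2$ and using (2.1), we find $W'\ge-H\int u^2ds-M\int kG\,ds$. Therefore
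$$
h'+Hh\ge-C(H+V^2). \tag{3.3}
$$

We have $v_t=Y+v_s^2$ and $\partial_t\partial_s=\partial_s\partial_t+G\partial_s$. Regarding $G$ and $P$ as functions of $(k,h)$, we obtain
$$
\Box Y=2v_sY_s+2v_{ss}(v_{ss}+G)+uP_kY+u(G-P)_kv_s^2+\frac{k^2}uh' .
$$
Here
$$
G-P=\frac{MG}u,\qquad\Big(\frac Gu\Big)_k=1+\frac{M(h-M)}{u^2}>0,\qquad uP_k=3k^2+2hk-P .
$$
At a first zero of $Y+H$ we have $Y_s=0$ and $Y_{ss}\ge0$. Hence
$$
\begin{aligned}
Y_t&\ge2H^2+Hhk-(5H+2P)\frac{MG}u+\frac{k^2}uh'\\
&\ge2H^2+\frac{k^2}u(h'+Hh)-C(HV+V^3)\ \ge\ 2H^2-C(HV+V^3),
\end{aligned}
$$
where we used $k=k^2/u+Mk/u$ and (3.3). By (3.3) again, $H'\ge-\frac32H^2-C(H^2/h+HV^2/h)$. Together with (3.2), this gives
$$
(Y+H)_t\ge\Big(\frac12-\frac Ch\Big)K^2h^3-CK^{3/2}h^3 .
$$
Choose $t_1$ so that $C/h\le1/4$ on $[t_1,T)$. Then choose $K$ so large that the right-hand side is positive and $Y+H>0$ at $t_1$. A first zero cannot occur, so $Y>-H$.

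The bounds for $\max k$ from above and for $h'$ now follow from (3.2) and (3.3). The bound for $\max k$ from below follows from $W\le\max|k|\int|k|\,ds$.

Since $\int P\,ds\le Ch$, the integral of the negative part of $v_{ss}$ over an arc of length $h^{-1/2}$ is at most $Ch$. Also $0\le v\le C\log h$. Comparing $v_s$ at a point with its averages over the two adjacent arcs of this length gives $|v_s|\le Ch$. Finally, (3.1) follows from $k_\theta=k_s/k$ and
$$
k^2(k_{\theta\theta}+k+h)=uY-\frac{Mk_s^2}{ku}.\qquad∎
$$

### 3.2 Blow-up profiles

By Lemma 2.1, $f(t)$ converges uniformly to a closed curve $f_T$ of length $L$, and $\theta(t)$ converges in $L^1$ to its angle function $\theta_T$. The function $\theta+Ms$ is increasing in $s$. Hence $\theta_T$ can only jump upwards, and the convergence is pointwise away from the jumps. We call the jumps *concave corners*.

**Lemma 3.2.** *The curve $f_T$ has at least one concave corner, and only finitely many. Moreover, $\mu\to\infty$ and $h\rho\to\infty$ as $t\to T$.*

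*Proof.* By Lemma 3.1, $\theta(t)$ increases by a fixed amount on an arc of length $O(1/h)$. If $\theta_T$ were continuous, monotonicity would make the convergence uniform, which is impossible. Distinct jumps produce distinct local maxima of $k(t)$ for $t$ near $T$. Their number is bounded by Sturm's theorem for $k_s$.

Shift $s$ so that a jump lies at $s=0$. Write $\theta_+=\theta_T(+0)$, and let $2\Delta$ be the size of the jump. For a large constant $C_1$ and $t$ near $T$,
$$
\theta(-C_1\rho(t),t)\le\theta_+-\Delta .
$$
Indeed, otherwise $\theta-\theta_T\ge\Delta/2$ on $(-C_1\rho,0)$, whereas $\|\theta(t)-\theta_T\|_{L^1}\le C\rho$. We may also assume $|b|\le C_1h$.

Given $\delta>0$, choose $d>0$ so that $\theta\le\theta_++\delta$ on $[-d,d]$ for $t$ near $T$. For $t_1$ near $T$, consider
$$
B=\theta_++2\delta-\Delta\operatorname{erfc}\frac{s+2C_1\rho(t_1)-C_1\rho(t)}{2\sqrt{t-t_1}}
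$$
on the region $-C_1\rho(t)\le s\le d$, $t>t_1$, where $\operatorname{erfc}z=\frac2{\sqrt\pi}\int_z^\infty e^{-x^2}dx$. We have $B_t-B_{ss}-bB_s=(C_1h-b)B_s\ge0$, and $\theta\le B$ near the parabolic boundary. Hence $\theta\le B$ in the region.

Letting $t\to T$ and then $s\downarrow0$ gives $\Delta\operatorname{erfc}(2C_1\mu(t_1))\le2\delta$. Thus $\mu\to\infty$. Finally, $h\rho\ge c\mu$ by (2.2). ∎

On each concave arc we extend $k(\cdot,t)$ by zero outside $I(t)$.

**Theorem 3.1.** *Let $f$ solve (LP) with $n\ge1$, $T<\infty$ and $\sup\kappa<\infty$.*

1. *Every sequence $t_i\to T$ has a subsequence along which*
$$
\frac{k(\cdot,t_i)}{h(t_i)}\to\sum_j\varphi_{S_j}
$$
*uniformly on the concave arcs, and in $C^1_{\rm loc}(S_j)$. Here the $S_j$ are finitely many disjoint open intervals, and their lengths $2\alpha_j<\pi$ satisfy*
$$
\sum_j(\tan\alpha_j-\alpha_j)=\pi n .
$$
2. *We have $cW\le-\min\kappa\le CW$, and $\sqrt{T-t}\,W(t)\to\infty$ as $t\to T$.*

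*Proof.* By (3.1), the functions $(k-1)_+/h$ are uniformly Lipschitz in $\theta$. Hence a subsequence of $k/h$ converges uniformly to a Lipschitz function $\varphi\ge0$. The convex arcs contribute $O(1)$ to $W$, so $\int\varphi\,d\theta=2\pi n$.

Let $S_j$ be the components of $\{\varphi>0\}$, with lengths $2\alpha_j$. In finitely many of them, take one compact interval $J$ each, of length $2\beta_J<\pi$. Since the intervals $I(t)$ shrink, these $J$ lie in concave arcs for all $t\in[t_0,T)$. We have $\Lambda_J(t_i)=O(1/h(t_i))=o(\rho(t_i))$ by Lemma 3.2. Thus (2.5) gives $\sum_JF(\beta_J)\le\pi n$. Enlarging the intervals, we obtain
$$
\alpha_j<\frac\pi2,\qquad\sum_jF(\alpha_j)\le\pi n .
$$

By (3.1), $\varphi''+\varphi+1\ge0$ weakly in $S_j$. The maximum principle holds for $\partial_\theta^2+1$ on intervals shorter than $\pi$, so $\varphi\le\varphi_{S_j}$ there. Consequently
$$
2\pi n=\int\varphi\,d\theta\le2\sum_jF(\alpha_j)\le2\pi n,
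$$
and equality holds throughout. Each $S_j$ contains a local maximum of $k(\cdot,t_i)$ for large $i$, so there are finitely many of them. By (3.1), $(k/h)_{\theta\theta}$ is bounded from below on compact subsets of $S_j$. This upgrades the convergence to $C^1_{\rm loc}$ and proves the first assertion.

The set $\{k<1\}$ contributes $O(h^2)$ to the integral for $W'$ in (2.1). Along the subsequence, dominated convergence therefore yields
$$
\frac{W'}{h^3}\to\int(-2\varphi\varphi'^2+\varphi^3+\varphi^2)\,d\theta=\sum_j\int_{S_j}\varphi^2(\varphi''+\varphi+1)\,d\theta=0 .
$$
The original sequence was arbitrary, so $(h^{-2})'\to0$. Hence $h^{-2}=o(T-t)$. The bounds for $\min\kappa$ are contained in Lemma 3.1. ∎

### 3.3 The blow-up rate

We now add the following assumption.

**(A)** For $t$ near $T$ there are exactly $m$ concave arcs, and $\kappa$ has exactly one critical point on each. If $m>1$, they are carried into one another by rotations which leave the solution invariant.

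Define $\alpha$ by $F(\alpha)=\pi n/m$. Put $a=\tan\alpha$, $S=(-\alpha,\alpha)$ and $\varphi=\varphi_S$. We fix one concave arc.

**Lemma 3.3.** *Assume (A). After a rotation of the plane, $k/h\to\varphi$ as $t\to T$, uniformly and in $C^1_{\rm loc}(S)$. For each $|\theta|>\alpha$, the value $k(\theta,t)$ stays bounded. In particular, $f_T$ has exactly $m$ concave corners, each with jump $2\alpha$.*

*Proof.* We begin with an observation.

($*$) If $\Lambda_J(t_i)\to0$ along a sequence $t_i\to T$, then $k\ge c/\rho$ on each compact subset of the interior of $J$, for all $t$ near $T$.

Indeed, $|\Lambda_J'|\le Ch$ gives $\Lambda_J\le C\rho$. Since $k$ is unimodal, $k\le k(\theta)$ on one side of any given $\theta$. Hence $\Lambda_J\ge c/k(\theta)$ for $\theta$ in the compact subset.

By (A), any limit in Theorem 3.1 has exactly one front on each arc, with turning angle $2\alpha$. Fix a convergent sequence and normalize its interval to be $S$. Suppose that $k(\theta_1,t_i)\to\infty$ along a subsequence for some $\theta_1>\alpha$. By unimodality we may take $\theta_1<\pi/2$, and ($*$) applies to $[0,\theta_1]$. Thus $k\ge c/\rho$ in a fixed neighbourhood of $\alpha$. For $J=[-\alpha+\delta^2,\alpha+\delta]$, it follows that
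$$
\Lambda_J(t_i)\le\frac{C_\delta}{h}+C\delta^2\rho .
$$
On the other hand, (2.5) applied to the $m$ copies of $J$ gives $\Lambda_J\ge c\delta\rho$. Since $h\rho\to\infty$, this is a contradiction for small $\delta$. The case $\theta_1<-\alpha$ is symmetric. So $k(\theta,t_i)$ is bounded for each $\theta\notin\overline S$.

By ($*$), $k(\theta,t)\to\infty$ as $t\to T$ for every $\theta\in S$. The interval $S'$ of any other convergent sequence therefore satisfies $S\subset\overline{S'}$, and so $S'=S$. All the assertions follow. ∎

The second assumption says that the limit of the concave arc continues to turn on both sides of the corner.

**(B)** There is $\delta_0>0$ such that $[-\alpha-\delta_0,\alpha+\delta_0]\subset I(t)$ for all $t$ near $T$.

Assume (A) and (B), and place the corner at the origin. Set $p=f\cdot\nu$ and $\xi=f\cdot\tau$. In the variables $(\theta,t)$,
$$
p_t=-k-h,\qquad p_\theta=\xi,\qquad p_{\theta\theta}+p=\frac1k .
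$$
Along normal trajectories $\xi_t=-pk_s$, and $p_s=k\xi$. Hence
$$
\xi_s=1-kp,\qquad\Box\xi=k^2\xi. \tag{3.4}
$$
For $\theta\in S$ the point $f(\theta,t)$ tends to the origin. Thus $p(\theta,t)=\rho+\int_t^Tk(\theta,t')\,dt'$ on $\overline S$. We write
$$
q_\pm(t)=\int_t^Tk(\pm\alpha,t')\,dt'=o(\rho).
$$

We describe the side $\theta>0$; the other side is treated by reflection. Measure $s$ from the point $\theta=0$. By Lemma 3.3, this point is $\rho\sec\alpha\,\nu(0)+o(\rho)$.

Fix $0<\varepsilon<R$. By Lemma 3.3, (B), and $h\rho\to\infty$, the range $\varepsilon\rho\le s\le R\rho$ lies in the concave arc, and $\theta\to\alpha$ uniformly on it. There $k$ decreases in $s$, so $sk(s)/2\le\theta(s)-\theta(s/2)$, and $\rho k\to0$ uniformly. For $0\le s\le R\rho$ we obtain $f=\rho\sec\alpha\,\nu(0)+s\tau(\alpha)+o(\rho)$. At those points of this range where $\theta=\alpha+o(1)$, it follows that
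$$
p=\rho+o(\rho),\qquad\xi=s-a\rho+o(\rho). \tag{3.5}
$$

For small $\delta>0$, let the *flank* $\Gamma_\delta$ be the part of $\{\delta\rho/2\le s\le(a+2)\rho\}$ on which $-(a-\delta)\rho\le\xi\le\rho$. On the flank,
$$
\rho k\to0,\qquad k_s<0,\qquad\tfrac12\le\xi_s\le1 .
$$
So $\xi$ is a coordinate there. Since $\xi_t=-k_\theta$ at fixed $\theta$, in the variables $(\xi,t)$ we have
$$
\theta_t=k_\xi<0,\qquad0<\theta_\xi\le2k. \tag{3.6}
$$

Let $\alpha+E_+(t)$ and $k_0(t)$ be the values of $\theta$ and $k$ at $\xi=0$. By (3.6), $E_+$ decreases to $0$. Suppose that $t_1<t_2$ and $r:=\sqrt{T-t_1}\le\rho(t_2)$. Then $\frac d{dt}\int_0^r\theta\,d\xi\ge-k_0$ on $[t_1,t_2]$, and $\theta$ oscillates by at most $2rk_0$ on $[0,r]$. Therefore
$$
E_+(t_1)-E_+(t_2)\le3\sqrt{T-t_1}\,\sup_{[t_1,t_2]}k_0. \tag{3.7}
$$

Define $E_-$ on the other flank in the same way. Set
$$
E=E_++E_-,\qquad\omega=\rho\max_{\text{both flanks }\Gamma_\delta}k,\qquad\omega^*(t)=\sup_{[t,T)}\omega .
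$$
The oscillation of $\theta$ on a flank is at most $C\omega$. Below, $C$ is independent of $\delta$, and $o(\cdot)$ refers to $t\to T$ with $\delta$ fixed.

**Lemma 3.4.** *Under (A) and (B) we have $\omega^*=o(E)$ for each small $\delta$, and*
$$
\mu^2\sim\frac{\alpha}{a^2E},\qquad h\sim\frac{\mu}{\sqrt{T-t}} .
$$

*Proof.* **Step 1: two identities.** Let $\Lambda=\Lambda_{\overline S}$. It tends to $0$, because $k\to\infty$ locally uniformly in $S$, $\varphi(\pm\alpha)=0$, and the length is bounded. Since $2F(\alpha)h=W/m$, formula (2.4) and Lemma 3.3 give, for every $\varepsilon>0$,
$$
0\le-\Lambda'-a\{k(\alpha)+k(-\alpha)\}\le\varepsilon\{k(\alpha)+k(-\alpha)\}+C_\varepsilon .
$$
Thus $\Lambda$ decreases, and $a(q_++q_-)\le\Lambda\le(a+\varepsilon)(q_++q_-)+C_\varepsilon(T-t)$.

Let $X$ be the intersection of the tangent lines at $\theta=\pm\alpha$, and let $\ell_\pm$ be the distances from $X$ to the points of tangency. Then $\Lambda$ equals $\ell_++\ell_-$ minus the length of the arc $|\theta|\le\alpha$. Since $p(\pm\alpha)=\rho+o(\rho)$, we have $X=\rho\sec\alpha\,\nu(0)+o(\rho)$. Hence $\ell_+=s|_{\theta=\alpha}+o(\rho)$. This is at most $C\rho$, because $E_+>0$. The same holds for $\ell_-$.

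Let $\mathcal A$ be the area between the arc and the two tangent segments. The arc and the segments move with normal speeds $k+h$ and $k(\pm\alpha)+h$, respectively. So $\mathcal A'=2\alpha-h\Lambda-\sum_\pm k(\pm\alpha)\ell_\pm$, and
$$
2\alpha(T-t)+\mathcal A(t)=\int_t^T\Big(h\Lambda+\sum_\pm k(\pm\alpha)\ell_\pm\Big)dt'. \tag{3.8}
$$
Combining these facts, we obtain
$$
T-t\le C\rho\Lambda,\qquad\Lambda\sim a(q_++q_-). \tag{3.9}
$$

**Step 2: $E$ varies slowly.** The value of $p$ at $\xi=0$ tends to $0$ and has time derivative $-k_0-h$. Hence
$$
q_+=\int_\alpha^{\alpha+E_+}(-\xi)\,d\theta+\int_t^Tk_0\,dt' .
$$
The last term is $o(\rho\omega^*)$, since $1/\rho=o(h)$. In the first integral, (3.5) gives $0\le-\xi\le(a+o(1))\rho$, and $-\xi\ge(a-2\delta)\rho$ outside the flank. The same holds on the other side. Therefore
$$
(a-2\delta)\rho(E_\pm-C\omega)\le q_\pm\le(a+o(1))\rho E_\pm+o(\rho\omega^*). \tag{3.10}
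$$

On the side where $\omega$ is attained, $k\ge\omega/\rho$ on $\Gamma_{\delta/2}\setminus\Gamma_\delta$. This arc has length at least $\delta\rho/2$. On its half nearer to the corner, $|\theta|\le\alpha+E-\delta\omega/4$. Consequently $\Lambda\ge c\delta\rho(\delta\omega/4-E)$, that is, $\omega\le C_\delta(E+\Lambda/\rho)$.

By (3.9) and (3.10), $\omega\le C_\delta E+o(\omega^*)$. Taking the supremum over later times and using the monotonicity of $E$, we obtain
$$
\omega^*\le C_\delta E,\qquad\Lambda\le C\rho E,\qquad\mu^{-2}\le CE. \tag{3.11}
$$
If $\rho(t_2)=\rho(t_1)/e$, then (3.7) gives $E(t_1)-E(t_2)\le C\omega^*(t_1)/\mu(t_1)=o(E(t_1))$. Thus $E$ is a slowly varying function of $\rho$.

**Step 3: the flanks are almost straight.** Keep $\rho(t_2)=\rho(t_1)/e$, and write $\rho_1=\rho(t_1)$ and $\mu_1=\mu(t_1)$. Define $\varepsilon\in(0,1)$ by $e^\varepsilon=(a-\delta/2)/(a-\delta)$, and set
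$$
w=\rho_1^\varepsilon\rho^{1-\varepsilon},\qquad Z=2\cosh\frac{\mu_1\xi}w\,\exp\Big(-(a-\delta)\mu_1+\mu_1^2\int_{t_1}^t\frac{dt'}{w^2}\Big).
$$
We work on $\Gamma_{\delta/2}\cap\{\xi\le0\}$ for $t_1\le t\le t_2$, with $t_1$ near $T$. By (3.4), $w'<0$ and $\xi_s^2\le1$, we have $\Box Z\ge0$. The function $\hat k=\sqrt{\rho_1\rho}\,k$ satisfies $\hat k\le1$. It also satisfies $\Box\hat k\le0$, because $G=o(h/\rho)$.

We have $Z\ge1$ wherever $|\xi|\ge(a-\delta)w$. Hence $\hat k\le\omega(t_1)+Z$ at $t=t_1$ and on the boundary $\xi=-(a-\delta/2)\rho$. At $\xi=0$ we have $(\hat k-Z)_s<0$, so no maximum of $\hat k-Z$ lies there. The inequality therefore holds throughout.

The integral term in the exponent is at most $e^2/4$. Evaluating at $t=t_2$ and $\xi=-(a-\delta)\rho$ gives
$$
\omega(t_2)\le e^{-1/2}\omega(t_1)+Ce^{-c_\delta\mu_1}.
$$
By (3.11), the last term is $o(E(t_1))$ and $\limsup\omega/E$ is finite. Since $E(t_2)/E(t_1)\to1$, this upper limit is at most $e^{-1/2}$ times itself. Hence $\omega^*=o(E)$.

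**Step 4: the relation between $\mu$ and $E$.** As $\delta$ is arbitrary, (3.9) and (3.10) now give $\Lambda\sim a^2\rho E$. We show that $\mathcal A$ and the terms containing $\ell_\pm$ in (3.8) are $o(\rho^2E)$.

We have $\mathcal A=\frac12\int g\,ds$ over the arc $|\theta|\le\alpha$, where $g=X\cdot\nu-p$. This function solves $g_{\theta\theta}+g=-1/k$ with $g(\pm\alpha)=0$. The Green function of this problem is at most $C\min\{\varphi(\theta),\varphi(\theta')\}$, so
$$
\mathcal A\le C\iint\min\{\varphi(\theta),\varphi(\theta')\}\,ds\,ds' .
$$
On the flanks $\varphi\le C\omega$, and the rest of the arc has length at most $4\delta\rho$. Hence $\mathcal A\le C\delta\rho\Lambda+C\rho^2\omega$.

As long as the point $\theta=\alpha$ lies outside $\Gamma_\delta$, we have $\ell_+\le2\delta\rho$. At the first time $t'\ge t$ at which it lies in $\Gamma_\delta$, if there is one, we have $E_+(t')\le C\omega(t')$. Then $q_+(t')\le C\rho(t)\omega^*(t)$ by (3.10). Thus
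$$
\int_t^Tk(\alpha)\ell_+\,dt'\le2\delta\rho q_++C\rho^2\omega^* ,
$$
and similarly on the other side. Letting $t\to T$ and then $\delta\to0$ proves the claim.

Since $h\,dt=-d\rho$ and $E$ varies slowly, (3.8) and Karamata's theorem [5] give $2\alpha(T-t)\sim\frac12a^2\rho^2E$. This is the asserted formula for $\mu^2$.

**Step 5: the formula for $h$.** By Step 4, $\rho$ is a regularly varying function of $T-t$ of index $1/2$. By Lemma 3.1, the function $\tilde h=\{h^{-3/2}+C(T-t)\}^{-2/3}$ is non-decreasing for large $C$. Since $\tilde h\le h$, we get $\tilde h\le\rho/(T-t)=(T-t)^{-1/2+o(1)}$. Thus $T-t=o(\tilde h^{-3/2})$, which means $\tilde h\sim h$. The monotone density theorem [5] now gives $h\sim\rho/\{2(T-t)\}$. ∎

It remains to determine the decay of $E$. The Gaussian barriers used for this go back to Petrowsky's boundary regularity test for the heat equation [15].

**Theorem 3.2.** *Let $f$ solve (LP) with $T<\infty$ and $\sup\kappa<\infty$, and assume (A) and (B). Let $\alpha\in(0,\pi/2)$ satisfy $\tan\alpha-\alpha=\pi n/m$. Then $f_T$ has exactly $m$ corners, each concave with turning angle $2\alpha$. As $t\to T$,*
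$$
W\sim2\pi n\cot\alpha\,\sqrt{\frac{\log\log\frac1{T-t}}{T-t}},\qquad\min\kappa\sim-\tan\frac\alpha2\,\sqrt{\frac{\log\log\frac1{T-t}}{T-t}} .
$$

*Proof.* Put $\sigma=\log\frac1{T-t}$ and $y=\alpha/(a^2E)$. The function $y$ increases to infinity, and $y\sim\mu^2$. By Lemmas 3.3 and 3.4, and since $\varphi(0)\cot\alpha=\tan(\alpha/2)$, it suffices to prove $a^2y\sim\log\sigma$.

*Upper bound.* Fix $t_1$ near $T$, and let $\sigma_1=\sigma(t_1)$. On $\Gamma_\delta\cap\{\xi\le0\}$, $t\ge t_1$, set
$$
B=\frac{\omega(t_1)e^{-\delta(\sigma-\sigma_1)/4}+\eta}{\sqrt{T-t}}\exp\frac{(1-\delta)\xi^2}{4(T-t)},\qquad\eta=e^{-(1-2\delta)(a-\delta)^2y(\sigma_1)} .
$$
By (3.4), $\Box B\ge\frac{\delta}{4(T-t)}B$. By Lemma 3.4, $G=o(h/\rho)=o(1/(T-t))$, so $\Box B\ge GB$.

We have $k\le B$ at $t=t_1$. On the boundary $\xi=-(a-\delta)\rho$ we have $k\le1/\rho\le(T-t)^{-1/2}\le B$. At $\xi=0$ we have $(k-B)_s<0$. Hence $k\le B$ throughout.

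Summing (3.7) over unit steps in $\sigma$, on both flanks, we obtain
$$
E(\sigma_1)-E(\sigma_2)\le C_\delta\,\omega(t_1)+C(\sigma_2-\sigma_1+1)\eta .
$$
Given a large $\sigma_2$, choose $\sigma_1$ so that $y(\sigma_2)=(1+\delta)y(\sigma_1)$. Since $\omega=o(E)$, we get $c_\delta/y(\sigma_1)\le\sigma_2\eta$. Taking logarithms and letting $\delta\to0$ gives $\limsup a^2y/\log\sigma\le1$.

*Lower bound.* Let $\delta<\delta_0$. On the arc $|\theta-\alpha|\le\delta$, let $d$ be the arc length from the point $\theta=\alpha-\delta$. Along normal trajectories, Lemma 3.3 gives
$$
\partial_td=k_\theta(\alpha-\delta,t)-\int_{\alpha-\delta}^\theta(k+h)\,d\theta\ge-a'h,\qquad a'=a+C\delta .
$$
For a large integer $j$, put $r_j=e^{-j/2}$ and $t_j=T-r_j^2$. The function
$$
B_j=\frac{c_\delta}{r_j}\operatorname{erfc}\frac{d+a'(\rho(t_j)-\rho(t))}{2\sqrt{t-t_j}}\qquad(t>t_j)
$$
satisfies $\Box B_j\le0\le\Box k$.

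At $\theta=\alpha-\delta$, Lemma 3.3 and (2.2) give $k\ge2c_\delta/r_j>B_j$ if $c_\delta$ is small. At $\theta=\alpha+\delta$, unimodality and (B) give $k\ge(\delta_0-\delta)/L$. There $d$ is bounded away from zero by Lemma 3.3, so $B_j\le k$ for large $j$. Hence $k\ge B_j$ on the whole arc.

Integrate this inequality over the disjoint arcs $r_{j+1}<d<r_j$ for finitely many $j$, and let $t\to T$. The integral of $k$ over the whole arc is $2\delta$, so
$$
\sum_j\operatorname{erfc}\big(\tfrac12+a'\mu(t_j)\big)<\infty .
$$
Thus the decreasing sequence $\operatorname{erfc}\big((a'+\delta)\sqrt{y(j)}\big)$ is summable, and is therefore $O(1/j)$. Since $\log\operatorname{erfc}z\sim-z^2$ and $\delta$ is arbitrary, $\liminf a^2y/\log\sigma\ge1$. ∎

## 4 Convergence of global solutions and its threshold

In this section the initial curve is simple and $n=1$. The function $F$ is strictly convex with $F(0)=0$, and hence strictly superadditive where it is finite.

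**Lemma 4.1.** *We have $\Phi(f(t))\le\Phi(f(0))$ for $0\le t<T$.*

*Proof.* We may assume $\Phi(f(0))<\infty$. For fixed $j$, let $\Phi_j(t)$ be the maximum of
$$
\sum_{i=1}^jF\Big(\tfrac12\big(\theta(s_{2i})-\theta(s_{2i-1})\big)_+\Big)\qquad\text{over }s_1\le\dots\le s_{2j}\le s_1+L .
$$
Suppose that it is finite, and take a maximizing family. The arcs with zero contribution also contribute zero to the time derivative, and we discard them. No two of the remaining arcs share an end point, since merging them would increase the sum.

Their initial points are therefore local minima of $\theta$, and their terminal points are local maxima. By $\Box\theta=0$, the time derivative of the sum is non-positive. Hence $\Phi_j$ is non-increasing as long as it is finite, and so it stays finite. Now let $j\to\infty$. ∎

**Theorem 4.1.** *Let $f(0)$ be a simple curve satisfying (1.1). Then exactly one of the following holds.*

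1. *$T=\infty$, and the solution converges exponentially to a circle.*
2. *$T<\infty$, the conclusions of Theorem 3.1 hold, and $f(t)$ converges uniformly to a simple, piecewise $C^1$ curve with at least one concave corner.*

*If $\Phi(f(0))\le\pi$, then (1.1) holds automatically and the first alternative occurs.*

*Proof.* Global solutions with positive initial area converge exponentially to circles by [13, Theorem 4.1]. If $T<\infty$, we apply Proposition 2.1, Lemma 3.2 and Theorem 3.1. The limit is simple by (2.6).

Finiteness of $\Phi(f(0))$ implies (1.1). Suppose that $\Phi(f(0))\le\pi$ and $T<\infty$. The intervals $S_j$ of Theorem 3.1 lie in the intervals $I_i(t)$ of the concave arcs, and the latter shrink strictly. By superadditivity,
$$
\Phi(f(t))\ge\sum_iF\big(\tfrac12|I_i(t)|\big)>\sum_jF(\alpha_j)=\pi
$$
for $t$ near $T$. This contradicts Lemma 4.1. ∎

Let $\alpha_*\approx1.352$ be the root of $\tan\alpha-\alpha=\pi$ in $(0,\pi/2)$.

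**Theorem 4.2.** *For every $\Phi_0>\pi$ there is a non-empty $C^4$-open set of smooth simple curves with $\Phi<\Phi_0$ whose solutions blow up in finite time. These solutions stay simple up to and including time $T$, and Theorem 3.2 applies with $m=n=1$. In particular, each of them forms exactly one corner, with the same turning angle $2\alpha_*$.*

*Proof.* Choose $\alpha_*<\beta<\beta+8\delta<\gamma<\pi/2$ with $F(\gamma)<\Phi_0$. For $\eta>0$, consider the simple curves of length less than $L_0$ with the following properties.

- The function $k$ has exactly two zeros, and $k_s$ has exactly one zero on the concave arc. All these zeros are simple.
- $[-\beta-8\delta,\beta+8\delta]\subset I(0)$ and $\overline{I(0)}\subset(-\gamma,\gamma)$.
- On the concave arc, the part $|\theta|\le\beta$ has length less than $\eta$, and $k<1$ where $|\theta|\ge\beta+\delta$.

These conditions are open in $C^4$. They can be met with $L_0$ independent of $\eta$. Indeed, prescribe $k$ on the concave arc as an even function of $s$ with one tall and narrow peak. This gives a V-shaped graph of bounded length and slope, which we close by a strictly convex arc to form a heart-shaped curve. By superadditivity $\Phi\le F(\gamma)$, so (1.1) holds. Also $\int|k|\,ds\le4\pi$.

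By Lemma 2.1 and $h\ge2\pi/L_0$, there is $\varepsilon>0$, independent of $\eta$, such that $\|\theta(t)-\theta(0)\|_{L^1}\le\delta^2/2$ as long as $\int_0^th\,dt'<\varepsilon$. For such $t$, we have $|\theta(t)-\theta(0)|\le\delta$ outside a set of measure at most $\delta/2$.

On the initial concave arc, each of the four pieces
$$
\pm\theta\in[\beta+2\delta,\beta+3\delta],\qquad\pm\theta\in[\beta+6\delta,\beta+7\delta]
$$
has length greater than $\delta$. Hence there are $s_-<s_+$ with $\pm\theta(s_\pm,t)\ge\beta+5\delta$. Moreover, each of the two sets $\{s\in(s_-,s_+):\pm\theta(s,t)\in[\beta+\delta,\beta+4\delta]\}$ has measure at least $\delta/2$.

In particular $k$ still changes sign. By Sturm's theorem it has exactly two simple zeros, and exactly one critical point on the concave arc. The interval $[s_-,s_+]$ cannot contain the whole convex arc, because $\theta(s_-+L)=\theta(s_-)-2\pi<\theta(s_+)$. So $\theta$ has only one interval of increase in $[s_-,s_+]$, and every point with $\theta(s_-)<\theta<\theta(s_+)$ belongs to it. Consequently $(-\beta-5\delta,\beta+5\delta)\subset I(t)$, and the two sets above lie in the concave arc.

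Apply (2.4) to $J=[-\beta,\beta]$. It gives
$$
2\{F(\beta)-\pi\}\int_0^th\,dt'\le\Lambda_J(0)\le\eta\sec\beta .
$$
For small $\eta$, the integral of $h$ therefore never reaches $\varepsilon$. Since $h\ge2\pi/L_0$, we have $T<\infty$. Proposition 2.1 applies, and (A) holds.

The limiting interval $S\subset(-\gamma,\gamma)$ has length $2\alpha_*>\pi/2$, so it contains $0$. It contains neither of the intervals $\pm[\beta+\delta,\beta+4\delta]$, because the corresponding arcs keep length at least $\delta/2$. Hence $\overline S\subset[-\beta-4\delta,\beta+4\delta]$, and (B) holds. ∎

Finally, we consider polar graphs $f(0)=(1+v(x))(\cos x,\sin x)$, where $v$ is smooth and $2\pi$-periodic.

**Theorem 4.3.**

1. *There is $\varepsilon_0>0$ such that the solution is global and converges to a circle whenever $\|v\|_{C^{1,1/3}}\le\varepsilon_0$.*
2. *For $v_m=5m^{-4/3}\cos mx$ and every large integer $m$, the solution blows up in finite time. It stays simple, and Theorem 3.2 applies with $m$ corners. The functions $v_m$ are bounded in $C^{1,1/3}$, and tend to $0$ in $C^{1,\gamma}$ for every $\gamma<1/3$.*

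*Proof.* Up to a constant,
$$
\theta=-x+\arctan\frac{v'}{1+v}. \tag{4.1}
$$
In the first case, $\theta$ increases by at most $C\varepsilon_0d^{1/3}$ over an $x$-interval of length $d$. Since $F(\alpha)\le\alpha^3$ for small $\alpha$, we have $\Phi\le C\varepsilon_0^3$. Theorem 4.1 applies when $\varepsilon_0$ is small.

In the second case, the statements about the norms are immediate, and (4.1) gives (1.1). Write $x=(\pi+z)/m$, and normalize $\theta$ to vanish at $z=0$. As $m\to\infty$,
$$
\theta=5m^{-1/3}(\sin z+o(1)),\qquad k=5m^{2/3}(\cos z+o(1))
$$
in $C^2([-\pi,\pi])$, and
$$
\frac L{2\pi}=1+\Big(\frac{25}4+o(1)\Big)m^{-2/3}. \tag{4.2}
$$
Thus $k$ has $2m$ simple zeros, and one non-degenerate critical point on each concave arc. The flow preserves the dihedral symmetry. By Sturm's theorem, this configuration persists as long as $k$ changes sign. During that time $I(t)=(-i(t),i(t))$.

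Define $\beta$ by $F(\beta)=2\pi/m$, and let $J=[-\beta,\beta]$. Then $\beta\sim(6\pi/m)^{1/3}$, so $\beta^2\le8m^{-2/3}$ for large $m$. Hence $J\subset I(0)$, and $k\ge4m^{2/3}$ on $J$ at $t=0$. This gives $\Lambda_J(0)\le\frac12F(\beta)m^{-2/3}$.

As long as $i(t)>\beta$, formula (2.4) and the symmetry give $\Lambda_J'\le2\pi h/m-2F(\beta)h=-F(\beta)h$. Therefore
$$
\int_0^th\,dt'\le\tfrac12m^{-2/3}. \tag{4.3}
$$

Suppose that $i(t)=\beta$ for a first time $t<T$. Consider the arc from the middle of a concave arc to the middle of the next convex arc. It has length $L/2m$ and joins two axes of symmetry which meet at the angle $\pi/m$. Along it, $\theta$ rises from $0$ to $\beta$ and then falls to $-\pi/m>-\beta$. Projecting onto its initial tangent gives
$$
\frac L{2m}\cos\beta\le\max|f|\,\sin\frac\pi m .
$$
By the maximum principle, $\max|f|$ grows at a rate of at most $h$. With (4.3), we obtain
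$$
\frac L{2\pi}\le\frac{1+5m^{-4/3}+\frac12m^{-2/3}}{\cos\beta}\le1+\Big(\frac92+o(1)\Big)m^{-2/3}.
$$
This contradicts (4.2).

Hence $i(t)>\beta$ and (4.3) hold on $[0,T)$. Since $h\ge2\pi/L$, we conclude that $T<\infty$. Proposition 2.1 applies, and (A) holds. By symmetry the limiting interval is $(-\alpha,\alpha)$ with $F(\alpha)=\pi/m<F(\beta)$, so (B) holds as well. ∎
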